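\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}

\title{Failure of Gisin's theorem for Svetlichny nonlocality,\\ and its recovery with two copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that there are genuinely entangled pure states whose correlations, under arbitrary local measurements, admit a hybrid local model in the sense of Svetlichny. Such states exist for every number $n\geq4$ of parties, and they make up all but a doubly exponentially small fraction of the pure states of many qubits or qutrits. We also give a criterion, in terms of Schmidt rank, that excludes all hybrid models. It follows that almost every pure state with local dimensions at least four is Svetlichny nonlocal, and that two copies of any genuinely entangled pure state are Svetlichny nonlocal, whatever the number of parties.
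\end{abstract}

\section{Introduction}

For pure states, entanglement and nonlocality have repeatedly turned out to coincide. Gisin's theorem says that every entangled pure state of two systems violates a Bell inequality~\cite{gisin}, and the same holds for any number of systems~\cite{pr,gg}. To express nonlocality that involves \emph{all} the parties, Svetlichny introduced hybrid models, in which the parties fall into two groups and arbitrary correlations are allowed inside each group~\cite{svet,collins,ss}. If the groups are required to be internally nonsignalling~\cite{gallego,bancal}, such models are known to fail for all genuinely entangled pure states of three parties~\cite{yuoh}, for all entangled symmetric pure states of qubits~\cite{chen}, and for $n-1$ copies of any genuinely entangled pure state of $n$ parties~\cite{cpv}. (Other effects of many copies are studied in~\cite{mieth,ulu}.)

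With Svetlichny's original definition, it has remained an open question whether every genuinely entangled pure state is genuinely nonlocal~\cite{seevinck,review}. The corresponding question for several copies is raised in~\cite{cpv}. Some pure states satisfy Svetlichny's own inequality~\cite{ghose}, and for one of them a numerical search with two settings per party found no violation of any kind~\cite{bancal}. But the genuinely entangled states known to have a model for \emph{all} measurements are mixed~\cite{adta,bowles}. We show here that the answer is no for one copy and yes for two. Counterexamples exist for every $n\geq4$. Moreover, a typical pure state of many $d$-level systems has a hybrid model if $d\leq3$, and has none if $d\geq4$.

Our method has a parallel in the work of Halvorson and Clifton on generic Bell correlation~\cite{hc}. They split a state into a bulk, which is treated classically, and a corner of tiny weight, which alone decides whether a Bell inequality is violated. They also use a local filter to promote a small component of a state to unit weight. We apply similar devices to the rare outcomes of a measurement. In dimensions two and three, the corner can be filtered up to full size and simulated at a bounded cost, which the bulk then absorbs. In dimension four there is a corner that no hybrid model can fill. The two analytic facts behind this threshold, identity~(\ref{factor}) and Lemma~\ref{slope} below, are in substance due to de~Gois, Santos and Vieira~\cite{gsv}, who used them to decide when a quantum system can be simulated with finite classical communication. We prove them in the form that we need.

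In section~\ref{sec:local} we construct a local model, using no communication, for all nearly uniform ensembles of pure qubit or qutrit states. In section~\ref{sec:rare} we give a criterion that rules out hybrid models across all bipartitions at once. In section~\ref{sec:app} we apply these results to random states and to pairs of copies.

\section{Hybrid models and nearly uniform ensembles}\label{sec:local}

Let $\psi$ be a unit vector in $\Hs_1\otimes\dots\otimes\Hs_n$, where $n\geq 2$ and each $\Hs_i$ is finite dimensional. We call $\psi$ \emph{genuinely entangled} if it is not a product across any bipartition of the parties. Give each party a finite list of POVMs with finitely many outcomes, and let $P(a|x)$ be the probability of outcomes $a=(a_1,\dots,a_n)$ under settings $x=(x_1,\dots,x_n)$. A \emph{hybrid model} is a representation
\begin{equation}\label{hybrid}
P(a|x)=\sum_S\int P_\lambda(a_S|x_S)\,P_\lambda(a_{S^c}|x_{S^c})\,d\mu_S(\lambda).
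\end{equation}
Here $S$ runs over the nonempty proper sets of parties, the measures $\mu_S$ have total mass one, and the $P_\lambda$ are arbitrary conditional probability distributions. We call $\psi$ \emph{Svetlichny local} if there is a hybrid model for every choice of the lists, and \emph{Svetlichny nonlocal} otherwise. For fixed lists the distributions~(\ref{hybrid}) form a polytope, so a Svetlichny nonlocal state violates a linear inequality valid for all hybrid models.

Let $X_k$ be the set of rank one projections on $\C^k$, with the metric $\|e-s\|=(1-\tr es)^{1/2}$ and the invariant probability measure $\sigma$. The closed ball $B(c,r)$ has measure $r^{2k-2}$ for $r\leq1$. In this section $k\in\{2,3\}$ and $X=X_k$.

A \emph{measurement} is a finite family $M=(M_a)$ with $M_a=w_ae_a$, $w_a>0$, $e_a\in X$ and $\sum_aM_a=I$. Thus $\sum_aw_a\leq3$. In any dimension, every POVM is obtained from one with rank one effects by merging outcomes, so we need consider no others. A \emph{response} is a rule $R$ that assigns a probability distribution $R(a|M)$ to every measurement. An \emph{ensemble} $\nu$ is a finite family of states $s_b\in X$ with probabilities $p_b$; labels with $p_b=0$ are ignored. We also regard $\nu$ as a measure on $X$, with \emph{barycenter} $\sum_bp_bs_b$. A class of ensembles is \emph{local} if there are a probability measure $\mu$, responses $R_\lambda$ and probability distributions $Q_\lambda(b|\nu)$ such that
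\begin{equation}\label{localclass}
p_b\tr(M_as_b)=\int R_\lambda(a|M)\,Q_\lambda(b|\nu)\,d\mu(\lambda)
\end{equation}
for every measurement $M$ and every $\nu$ in the class.

If $\Hs_1=\C^k$ and parties $2,\dots,n$ each make a measurement with rank one effects, then their joint outcome $b$ leaves the first system in a pure state $s_b$. We call the resulting ensembles the \emph{projected ensembles} of $\psi$. They all have the same barycenter, namely the reduced state of the first system. If they form a local class, then~(\ref{localclass}) is a hybrid model with $S=\{1\}$, and $\psi$ is Svetlichny local.

We begin by separating a measurement into a corner and a bulk. Fix $c\in X$ and $0<\delta\leq1/6$, and put $r=\delta/50$. Call an outcome $a$ of $M$ \emph{rare} if $\tr(e_ac)<\delta$. Let $D$ be the sum of the rare effects, so that $\tr(Dc)\leq3\delta\leq1/2$. For $a$ not rare, set
\begin{equation}
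q(a|M)=\frac{\tr(M_ac)}{1-\tr(Dc)},\qquad \widetilde M_a=M_a+q(a|M)D,
\end{equation}
and for $a$ rare set both equal to zero. Then $q$ is a response, $q(a|M)\leq2w_a$, $\sum_a\widetilde M_a=I$ and $\tr(\widetilde M_ac)=q(a|M)$. For $a$ not rare we have $w_a\leq q(a|M)/\delta$. Since $\tr D\leq1/\delta$, it follows that $\tr\widetilde M_a\leq2q(a|M)/\delta$ for all $a$.

Let $Y_1,\dots,Y_J$, where $J=k^2-1\leq8$, be a Hilbert--Schmidt orthonormal basis of the traceless Hermitian matrices. Define
\begin{align}
q_{\pm j}(a|M)&=q(a|M)\pm\tfrac{\delta}{2}\tr(\widetilde M_aY_j),\\
\beta_{\pm j}(A)&=\frac{\tr A}{4J}\pm\frac1\delta\tr\bigl((A-c\tr A)Y_j\bigr).
\end{align}
The $q_{\pm j}$ are responses, and $0\leq q_{\pm j}\leq2q$. The $\beta_{\pm j}$ are linear functionals. For $s\in B(c,r)$ we have $|\tr((s-c)Y_j)|\leq\sqrt2\,r\leq\delta/(4J)$, and so $0\leq\beta_{\pm j}(s)\leq1$. Expanding $s-c$ in the basis $(Y_j)$ gives
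\begin{equation}\label{bulk}
\tr(\widetilde M_as)=\tfrac12q(a|M)+\sum_j\beta_j(s)\,q_j(a|M),
\end{equation}
where from now on $j$ runs over $\pm1,\dots,\pm J$.

The term $\frac12q$ is a reserve, which can be spent on a model for the rare outcomes alone. As in the models of~\cite{barrett,hirsch}, an incomplete response is completed with a fixed one.

\begin{lemma}\label{absorb}
Let $s\in B(c,r)$. Let $U_\lambda(a|M)\geq0$ vanish unless $a$ is rare, and satisfy $\sum_aU_\lambda(a|M)\leq1$. Suppose that $\mu_s$ is a measure of mass $m\leq1/2$ such that $\tr(M_as)=\int U_\lambda(a|M)\,d\mu_s$ for all rare $a$. Define the responses
\[
\widehat U_\lambda(a|M)=U_\lambda(a|M)+\Bigl(1-\sum_{a'}U_\lambda(a'|M)\Bigr)q(a|M).
\]
Then, for all outcomes $a$,
\begin{equation}\label{complete}
\tr(M_as)=\int\widehat U_\lambda(a|M)\,d\mu_s+(\tfrac12-m)\,q(a|M)+\sum_j\beta_j(s)\,q_j(a|M).
\end{equation}
\end{lemma}

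\begin{proof}
For rare $a$ this is the hypothesis, since $q$ and the $q_j$ vanish there. Otherwise the integral equals $(m-\tr(Ds))\,q(a|M)$. By~(\ref{bulk}), the right side is then $\tr(\widetilde M_as)-\tr(Ds)\,q(a|M)=\tr(M_as)$.
\end{proof}

The restriction $k\leq3$ enters through the following form of an identity of~\cite{gsv}. There are a probability measure $\mu_0$ and functions $u,v$ with values in $[0,1]$ such that
\begin{equation}\label{factor}
\tr(es)=30\int u(\lambda,e)\,v(\lambda,s)\,d\mu_0(\lambda)\qquad(e,s\in X).
\end{equation}
It suffices to check this for $k=3$. Choose $z\in X_3$ uniformly, and let $x=\tr(ze)$, $y=\tr(zs)$ and $Z=x+y-1$. The operator $e+s-I$ has eigenvalues $\gamma,-\gamma,-1$, where $\gamma=(\tr es)^{1/2}$, and the diagonal of $z$ in an eigenbasis is uniformly distributed on the simplex. Hence $Z\leq\gamma$, and if $\gamma>0$ the density of $Z$ at $t\in[0,\gamma]$ is $(\gamma-t)/(\gamma(1+\gamma))$. Writing $Z_+=\max(Z,0)$, we obtain
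\[
6\,\mathbb{E}Z_++12\,\mathbb{E}Z_+^2=\frac{\gamma^2}{1+\gamma}+\frac{\gamma^3}{1+\gamma}=\tr(es).
\]
On the other hand,
\[
6Z_++12Z_+^2=\int_0^1\bigl(6\cdot\mathbf 1_{x>t}+24(x-t)_+\bigr)\mathbf 1_{y>1-t}\,dt .
\]
So~(\ref{factor}) holds with $\lambda=(z,t)$, $u=(\mathbf 1_{x>t}+4(x-t)_+)/5$ and $v=\mathbf 1_{y>1-t}$.

Apart from the bound on $R_\lambda$, which we shall need, the next lemma also follows from the communication protocols of~\cite{rtq} for $k=2$ and of~\cite{gsv} for $k=3$.

\begin{lemma}\label{bounded}
There are a measure $\mu_1$ of finite mass $C\geq1$, responses $R_\lambda$ with $R_\lambda(a|M)\leq4\tr M_a$, and a function $g$ with values in $[0,1]$, such that for all $s\in X$ and all $M$,
\[
\tr(M_as)=\int g(\lambda,s)\,R_\lambda(a|M)\,d\mu_1(\lambda).
\]
\end{lemma}

\begin{proof}
Take $\delta=1/720$, and consider first the states $s$ in one ball $B(c,r)$. We use the filter $F=\delta c+(I-c)$. For rare $a$, write
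\[
F^{-1/2}e_aF^{-1/2}=\alpha_ae_a',\qquad F^{1/2}sF^{1/2}=\theta s',
\]
with $e_a',s'\in X$. Then $\alpha_a\leq2$, $\theta\leq\delta+r^2\leq2\delta$, and $\tr(e_as)=\alpha_a\theta\tr(e_a's')$. By~(\ref{factor}), the hypotheses of Lemma~\ref{absorb} hold with
\[
U_\lambda(a|M)=\tfrac16w_a\alpha_a\,u(\lambda,e_a'),\qquad d\mu_s=180\,\theta\,v(\lambda,s')\,d\mu_0 .
\]
The responses in~(\ref{complete}) are at most $4w_a$ and do not depend on $s$. The density of $\mu_s$ and the other coefficients lie in $[0,1]$. This gives the required representation on $B(c,r)$, the measure being $\mu_0$ together with $2J+1$ unit atoms.

Now cover $X$ by finitely many such balls, and take the disjoint union of their measure spaces. Assign each $s$ to one ball containing it, and let $g(\cdot,s)$ vanish on the spaces belonging to the other balls.
\end{proof}

A second use of Lemma~\ref{absorb} now gives a model in which both sides always produce an outcome.

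\begin{prop}\label{patch}
For every $K\geq1$ there is an $r\in(0,1/2)$ with the following property. Let $c\in X$, and let $\rho$ be an invertible density operator. Then the class of all ensembles with barycenter $\rho$ whose states satisfy $s_b\in B(c,r)$ and $s_b\leq K\rho$ is local.
\end{prop}

\begin{proof}
Take $\delta=1/(48CK)$ and $r=\delta/50$. We may assume that the class is nonempty, so that $\|\rho-c\|\leq r$. For an ensemble in the class, the operators $M'_b=p_b\,\rho^{-1/2}s_b\rho^{-1/2}$ form a measurement, and $\tr M'_b\leq Kp_b$. For a rare outcome $a$ of $M$, write $\rho^{1/2}e_a\rho^{1/2}=\alpha_ae_a'$ with $e'_a\in X$. Then $\alpha_a=\tr(e_a\rho)\leq\delta+r\leq2\delta$. Applying Lemma~\ref{bounded} to the state $e_a'$ and the measurement $M'$, we find
\[
p_b\tr(M_as_b)=w_a\alpha_a\tr(M_b'e_a')=w_a\alpha_a\int g(\lambda,e_a')\,R_\lambda(b|M')\,d\mu_1 .
\]
Thus Lemma~\ref{absorb} applies to $s_b$, with
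\[
U_\lambda(a|M)=\frac{w_a\alpha_a\,g(\lambda,e_a')}{6\delta},\qquad d\mu_{s_b}=\frac{6\delta}{p_b}R_\lambda(b|M')\,d\mu_1 .
\]
Indeed, $\sum_aU_\lambda(a|M)\leq1$, and the mass $m_b$ of $\mu_{s_b}$ is at most $24\delta KC=1/2$. Multiplying~(\ref{complete}) by $p_b$ gives
\begin{align*}
p_b\tr(M_as_b)={}&6\delta\int\widehat U_\lambda(a|M)\,R_\lambda(b|M')\,d\mu_1\\
&+q(a|M)\,p_b(\tfrac12-m_b)+\sum_jq_j(a|M)\,p_b\beta_j(s_b).
\end{align*}
The responses $\widehat U_\lambda$, $q$ and $q_j$ do not depend on the ensemble. The factors that multiply them are nonnegative and do not depend on $M$. Moreover, $R_\lambda(\cdot|M')$ is a probability distribution, and the sums
\[
\sum_bp_b(\tfrac12-m_b)=\tfrac12-6\delta C,\qquad\sum_bp_b\beta_j(s_b)=\beta_j(\rho)
\]
are the same for every ensemble in the class. Taking these sums as the weights of the last $2J+1$ terms, we obtain~(\ref{localclass}).
\end{proof}

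An ensemble spread over the whole of $X$ can be cut into small pieces. For Proposition~\ref{patch} to apply, the barycenter of each piece must be \emph{exactly} independent of the ensemble. This can be arranged for ensembles close to $\sigma$.

\begin{prop}\label{uniform}
There are an $\epsilon>0$ and a finite set $\Phi$ of real Lipschitz functions on $X$ with the following property. For every density operator $\rho$, the class of all ensembles $\nu$ with barycenter $\rho$ that satisfy
\begin{equation}\label{near}
\Bigl|\int\varphi\,d\nu-\int\varphi\,d\sigma\Bigr|\leq\epsilon\qquad(\varphi\in\Phi)
\end{equation}
is local.
\end{prop}

\begin{proof}
Take $K=10^6$, and let $r$ be given by Proposition~\ref{patch}. Choose a maximal set $c_1,\dots,c_m\in X$ with mutual distances greater than $r/2$. The balls $B(c_l,r/2)$ cover $X$. The balls $B(c_l,r/4)$ are disjoint, so by comparing measures, no point lies in more than $5^4=625$ of the balls $B(c_l,r)$. Take Lipschitz functions with values in $[0,1]$ that equal one on $B(c_l,r/2)$ and vanish outside $B(c_l,r)$, and divide them by their sum. This gives a Lipschitz partition of unity $(\chi_l)$ with $\chi_l\geq1/625$ on $B(c_l,r/2)$.

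Let $\tau_l=\int\chi_l(s)\,s\,d\sigma$ and $G_l=c_l+r^2(I-c_l)$. By symmetry, the mean of $s$ over $B(c_l,r/2)$ is
\[
\Bigl(1-\frac{(k-1)r^2}{4k}\Bigr)c_l+\frac{r^2}{4k}(I-c_l)\;\geq\;\frac{G_l}{12}.
\]
Also $\tr\tau_l\leq16\,\sigma(B(c_l,r/2))$. Hence $\tau_l/\tr\tau_l\geq G_l/120000$. For $s\in B(c_l,r)$ we have $\tr(sG_l^{-1})\leq2$, that is, $s\leq2G_l$. Now set
\[
\rho_l=\tau_l+\frac{\rho-I/k}{m}.
\]
Then $\sum_l\rho_l=\rho$ and $\tr\rho_l=\tr\tau_l$. If $\rho$ is close enough to $I/k$, then $\rho_l\geq\tau_l/2$, and so
\begin{equation}\label{condition}
s\leq K\rho_l/\tr\rho_l\qquad(s\in B(c_l,r)).
\end{equation}

We next adjust the partition so that the $l$th piece of $\nu$ has barycenter $\rho_l$. Let $\mathcal V$ be the real vector space of $m$-tuples $A=(A_l)$ of Hermitian matrices with $\sum_lA_l=0$. For $A\in\mathcal V$, put
\[
a_l(s)=\tr(A_ls)-\sum_{l'}\chi_{l'}(s)\tr(A_{l'}s),\qquad(\Gamma_\nu A)_l=\int\chi_l(s)\,a_l(s)\,s\,d\nu .
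\]
Since $\sum_l\chi_la_l=0$, the map $\Gamma_\nu$ takes $\mathcal V$ to itself, and
\[
\sum_l\tr\bigl(A_l(\Gamma_\sigma A)_l\bigr)=\int\sum_l\chi_l\,a_l^2\,d\sigma .
\]
If this vanishes, then $\tr(A_ls)=\tr(A_{l'}s)$ on the open set where $\chi_l\chi_{l'}>0$. A nonempty open subset of $X$ spans the Hermitian matrices, so $A_l=A_{l'}$ whenever that set is nonempty. As $X$ is connected, all the $A_l$ are equal, and hence zero. Thus $\Gamma_\sigma$ is invertible.

Let $\Phi$ consist of the real and imaginary parts of the matrix entries of $\chi_l(s)\,s$ and $\chi_l(s)\chi_{l'}(s)\,s\otimes s$. Under~(\ref{near}), the quantities $\Gamma_\nu-\Gamma_\sigma$, $\rho-I/k$ and $\rho_l-\int\chi_ls\,d\nu$ are all $O(\epsilon)$. So for small $\epsilon$, inequality~(\ref{condition}) holds, and the equations
\[
(\Gamma_\nu A)_l=\rho_l-\int\chi_l(s)\,s\,d\nu ,
\]
whose right sides sum to zero, have a solution $A\in\mathcal V$ with $|a_l|\leq1$ for all $l$. The measures $\nu_l=\chi_l(1+a_l)\nu$ are then nonnegative, sum to $\nu$, and satisfy $\int s\,d\nu_l=\rho_l$. The ensemble $\nu_l/\tr\rho_l$, with the labels $b$ retained, belongs to the class of Proposition~\ref{patch} for $c_l$ and $\rho_l/\tr\rho_l$. These $m$ classes do not depend on $\nu$. Mixing their models with the weights $\tr\rho_l$ gives~(\ref{localclass}).
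\end{proof}

\section{Rare outcomes and Svetlichny nonlocality}\label{sec:rare}

For $k=4$ there is no identity like~(\ref{factor}). If a product $u(e)v(s)$ vanishes on orthogonal pairs, then near those pairs it is, on average, much smaller than $\tr(es)$. This is the zero slope argument of~\cite{gsv}. We state it with a uniform bound, so that it can be integrated over the remaining parties.

\begin{lemma}\label{slope}
There is a constant $C_0$ with the following property. Let $u,v:X_4\to[0,1]$ be Borel functions, and let
\[
W(t)=\iint_{\tr(es)<t}u(e)\,v(s)\,d\sigma(e)\,d\sigma(s).
\]
If $\liminf_{t\to0}W(t)/t=0$, then $W(t)\leq C_0t^2$ for all $t>0$, and $W(t)=o(t^2)$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $F(y)$ be the invariant average of $u(e)v(s)$ over pairs with $\tr(es)=y$, so that $W(t)=\int_0^t3(1-y)^2F(y)\,dy$ for $t\leq 1$. Decompose $u$ and $v$ into their components $u_l,v_l$ in the irreducible $U(4)$-submodules of $L^2(X_4)$. The spherical functions of $X_4$ are Jacobi polynomials~\cite[Ch.~V, \S4]{helgason}, and
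\[
F(y)=\sum_{l\geq0}\zeta_l(y)\langle u_l,v_l\rangle,\qquad\zeta_l(y)=P_l^{(2,0)}(2y-1)\Big/\binom{l+2}{2},\qquad|\zeta_l|\leq1 .
\]
By~\cite[(4.1.3), (4.21.7)]{szego}, for $l\geq1$,
\[
|\zeta_l'(y)|=(l+3)\,\bigl|P_{l-1}^{(1,3)}(1-2y)\bigr|\Big/\binom{l+2}{2},
\]
and by~\cite[Thm.~7.32.2]{szego}, $\max_{[0,1]}|P_{l-1}^{(1,3)}|=O(l)$. So the $\zeta_l'$ are uniformly bounded on $[0,1/2]$. Consequently $F$ is continuously differentiable there, and $|F'|$ is at most a constant times $\|u\|_2\|v\|_2$. In particular, $F'(0)$ is a bounded bilinear form in $u$ and $v$. The hypothesis says that $F(0)=0$, and the bound $W(t)\leq C_0t^2$ follows. It remains to show that $F'(0)=0$.

Let $\tau$ be the invariant probability measure on orthogonal pairs, and let $A=\{u>0\}$ and $A'=\{v>0\}$. Since $F(0)=0$, we have $\tau(A\times A')=0$. We claim that no density point $e$ of $A$ is orthogonal to a density point $s$ of $A'$. Suppose otherwise. Under $\tau$, the first coordinate $e'$ has law $\sigma$, and the second is uniform on the copy of $X_3$ orthogonal to $e'$. This copy always gives $B(s,h)$ measure at most $(2h)^4$. If $e'\in B(e,h/2)$, it contains a point within $h/2$ of $s$, and so gives $B(s,h)$ measure at least $(h/2)^4$. Therefore
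\[
\tau\bigl(B(e,h)\times B(s,h)\bigr)\geq(h/2)^{10},\qquad\tau\bigl((B(e,h)\setminus A)\times B(s,h)\bigr)=o(h^{10}).
\]
The second estimate also holds with the two coordinates exchanged. For small $h$ this gives $\tau(A\times A')>0$, a contradiction.

Now restrict $u$ and $v$ to compact sets of density points of $A$ and $A'$. On the product of these sets $\tr(es)$ is bounded away from zero, so the corresponding $F$ vanishes near $0$. By the Lebesgue density theorem, such restrictions approximate $u$ and $v$ in $L^2$. Since the bilinear form is bounded, $F'(0)=0$.
\end{proof}

Call a pair of parties $\{i,j\}$ \emph{wide} for $\psi$ if there are vectors $b_l\in\Hs_l$, for $l\neq i,j$, such that the partial inner product of $\psi$ with $\bigotimes_{l\neq i,j}b_l$ has Schmidt rank at least four in $\Hs_i\otimes\Hs_j$.

\begin{prop}\label{wide}
If the wide pairs of $\psi$ form a connected graph on $\{1,\dots,n\}$, then $\psi$ is Svetlichny nonlocal.
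\end{prop}

Note that one cannot simply postselect on the outcomes $b_l$ and run a bipartite Bell test, since in a hybrid model those outcomes may depend on the settings of $i$ or $j$. We shall instead find a single family of rare events to which every bipartition contributes a negligible share.

\begin{proof}
Given linear maps $L_l:\Hs_l\to\C^4$, let $\psi'=(\bigotimes_lL_l)\psi$, and let $f(z_1,\dots,z_n)$ be the multilinear form on $(\C^4)^n$ whose coefficients are the coordinates of $\psi'$. For each pair write $f=z_i^{\mathsf T}T_{ij}z_j$, where the $4\times4$ matrix $T_{ij}$ depends on the other vectors $z_l$. For a wide pair, $\det T_{ij}$ is a nonzero polynomial in these $z_l$ and the entries of the maps. We may therefore fix the maps so that $\det T_{ij}\not\equiv0$ for all wide pairs, and scale them to be contractions.

Let $e=(e_1,\dots,e_n)\in X_4^n$, where $e_l$ projects onto $\bar z_l$. If each party $l$ tests the effect $L_l^*e_lL_l$, then all the tests succeed with probability
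\[
P(e)=\frac{|f(z)|^2}{|z_1|^2\cdots|z_n|^2}.
\]
Integrals over $X_4^n$ will be taken with respect to $\sigma^n$.

The polynomial $f$ is irreducible. For a nontrivial factorization of a multilinear form divides the parties into two nonempty sets, and $T_{ij}$ would have rank at most one for a wide pair joining them. Moreover, $f$ divides neither a coordinate function nor the determinant $\det T_{ij}$ of a wide pair, which does not involve $z_i$. By the Nullstellensatz, $f$ has a zero at which every $z_l$ is nonzero and $T_{ij}$ is invertible for every wide pair. There the gradient $T_{ij}z_j$ of $f$ in $z_i$ is nonzero. So, in an affine chart of $X_4^n$, we may use $f$ as one of the local holomorphic coordinates. Let $\Omega$ be a product of small closed balls about this point, lying in such a coordinate neighborhood, on which all these $T_{ij}$ remain invertible. Put $\Omega_t=\{e\in\Omega:P(e)<t\}$. On $\Omega$, the function $P$ is comparable to the squared modulus of a complex coordinate. Hence there are $C_1,C_2>0$ such that, for small $t$,
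\begin{equation}\label{corner}
C_1t^2\leq\int_{\Omega_t}P\leq C_2t^2 .
\end{equation}

Suppose that $\psi$ is Svetlichny local. We first pass to a model for all $e$ at once. Let $\mathcal K$ be the set of triples $(S,u,v)$, where $S$ is a nonempty proper set of parties, and $u\in L^\infty(X_4^S)$ and $v\in L^\infty(X_4^{S^c})$ take values in $[0,1]$. With the weak-$*$ topologies, $\mathcal K$ is compact and metrizable. For $h\in L^1(X_4^n)$, the map $(S,u,v)\mapsto\int h\cdot(u\otimes v)$ is continuous: this is clear for product functions $h$, and these span a dense subspace. Partition $X_4$ into finitely many small Borel cells, and choose one setting in each. A hybrid model for these settings can be taken to be a finite mixture, and it expresses a step function approximating $P$ as a mixture of products $u\otimes v$. As the cells shrink, the step functions converge uniformly to $P$. A weak limit point of the mixing measures is a probability measure $\mu$ on $\mathcal K$ with
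\begin{equation}\label{mixture}
\int_{\Omega_t}P=\int_{\mathcal K}\mathcal I(t)\,d\mu,\qquad\text{where}\quad \mathcal I(t)=\int_{\Omega_t}u\otimes v .
\end{equation}

By~(\ref{corner}) and Fatou's lemma, $\liminf_{t\to0}\mathcal I(t)/t=0$ for $\mu$-almost every triple. Fix such a triple and Borel representatives of $u$ and $v$. Since $\Omega$ is a product, we may set $u$ and $v$ to zero outside its respective factors. Choose a wide pair with $i\in S$ and $j\notin S$. Let $\omega$ denote the coordinates $e_l$ with $l\neq i,j$, ranging over their balls, and let $\mathcal I_\omega(t)$ be the integral of $u\otimes v$ over the corresponding slice of $\Omega_t$.

On this slice, replace $e_j$ by the projection $s$ onto $T_{ij}z_j$. This is a diffeomorphism of $X_4$. By compactness there is a $\kappa\geq1$, independent of $\omega$ and of the triple, such that its Jacobian lies in $[1/\kappa,\kappa]$ and
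\[
\kappa^{-1}\tr(e_is)\leq P(e)\leq\kappa\tr(e_is).
\]
If $W_\omega$ is the function of Lemma~\ref{slope} for the slices of $u$ and $v$ in the variables $e_i$ and $s$, then
\[
\kappa^{-1}W_\omega(t/\kappa)\leq \mathcal I_\omega(t)\leq\kappa\,W_\omega(\kappa t).
\]
By Fatou's lemma again, $\liminf_{t\to0}\mathcal I_\omega(t)/t=0$ for almost every $\omega$. For these $\omega$, Lemma~\ref{slope} gives $\mathcal I_\omega(t)\leq C_0\kappa^3t^2$ and $\mathcal I_\omega(t)=o(t^2)$. Dominated convergence, first in $\omega$ and then in~(\ref{mixture}), now yields $\int_{\Omega_t}P=o(t^2)$. This contradicts~(\ref{corner}).
\end{proof}

The maps $L_l$ may be scaled down by any positive factor without affecting the proof. So the nonlocality in Proposition~\ref{wide} persists at every nonzero detection efficiency.

\section{Applications to Gisin's theorem}\label{sec:app}

For a fixed measurement, the projected ensemble of a random state is known to be nearly uniform~\cite{goldstein,cotler}. To use Proposition~\ref{uniform}, we need this for all product POVMs simultaneously, with no bound on their numbers of outcomes. We obtain it by sampling the POVMs and then using a net, as is customary for random states (cf.~\cite{gfe}).

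Two standard inequalities will be used. The first is the matrix Chernoff bound~\cite[Thm.~1.1]{tropp}: if $A_j$ are independent random $d\times d$ matrices with $0\leq A_j\leq I$ and $\mathbb{E}\sum_jA_j=\theta I$, then for $0<t\leq1$,
\[
\Pr\Bigl(\Bigl\|\sum_jA_j\Bigr\|\geq(1+t)\theta\Bigr)\leq d\exp(-t^2\theta/3).
\]
The second is L\'evy's inequality~\cite{ledoux}: a real $1$-Lipschitz function on the unit sphere of $\C^m$ deviates from its mean by more than $t$ with probability at most $2\exp(-\gamma_0mt^2)$, where $\gamma_0>0$ is an absolute constant.

\begin{prop}\label{random}
There are absolute constants $C_3,\gamma>0$ with the following property. Let $\dim\Hs_1\in\{2,3\}$, let $d_i=\dim\Hs_i\geq2$ for $i\geq2$, and let $N=d_2\cdots d_n$. Then a uniformly random unit vector $\psi$ is Svetlichny local with probability at least
\begin{equation}\label{prob}
1-\exp\Bigl(C_3\,n^2(\log N)^2\sum_{i\geq2}d_i^2-\gamma N\Bigr).
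\end{equation}
In particular:
\begin{enumerate}
\item For $d\in\{2,3\}$ and large $n$, all but a fraction $\exp(-\gamma d^{\,n-1}/2)$ of the unit vectors in $(\C^d)^{\otimes n}$ are genuinely entangled and Svetlichny local.
\item For every $n\geq4$ and all large $d$, the space $\C^2\otimes(\C^d)^{\otimes(n-1)}$ contains genuinely entangled unit vectors that are Svetlichny local.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k=\dim\Hs_1$, and take $\Phi$ and $\epsilon$ from Proposition~\ref{uniform}. After subtracting constants, rescaling and decreasing $\epsilon$, we may assume that $\epsilon\leq 1$ and that each $\varphi\in\Phi$ has mean zero, is bounded by one, and is $1$-Lipschitz. We may also assume that $N\geq3/\epsilon$, since otherwise~(\ref{prob}) is negative for large $C_3$.

Fix $\varphi\in\Phi$. For $\xi\in\C^k$, let $h(\xi)=|\xi|^2\varphi(s_\xi)$, where $s_\xi$ projects onto $\xi$, and let $h(0)=0$. Since $|\xi'|\,\|s_\xi-s_{\xi'}\|\leq|\xi-\xi'|$, we have $|h(\xi)-h(\xi')|\leq2(|\xi|+|\xi'|)|\xi-\xi'|$. For $\xi=\sum_b\xi_b\otimes|b\rangle\in\C^k\otimes\C^m$, let $H(\xi)=\sum_bh(\xi_b)$. By the Cauchy--Schwarz inequality,
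\begin{equation}\label{lip}
|H(\xi)|\leq|\xi|^2,\qquad|H(\xi)-H(\xi')|\leq2(|\xi|+|\xi'|)\,|\xi-\xi'| .
\end{equation}
Put $m_i=\lceil9n^2d_i\log N\rceil$. Let $\mathcal T$ be the set of operators $V=I\otimes V_2\otimes\dots\otimes V_n$, where $V_i$ is an $m_i\times d_i$ matrix with $\|V_i\|^2\leq1+1/n$. These operators have norm at most $2$.

We claim that every projected ensemble $\nu$ of every unit vector $\psi$ satisfies
\begin{equation}\label{sample}
\Bigl|\int\varphi\,d\nu\Bigr|\leq\sup_{V\in\mathcal T}|H(V\psi)|+\frac1N .
\end{equation}
Let party $i$ use the effects $w_a|z_a\rangle\langle z_a|$, where the $z_a$ are unit vectors. Draw $m_i$ labels independently, with probabilities $w_a/d_i$, and let $V_i$ have the corresponding rows $(d_i/m_i)^{1/2}\langle z_a|$. Do this independently for each $i\geq2$. Since $h$ is homogeneous of degree two, $\mathbb{E}H(V\psi)=\int\varphi\,d\nu$. By the Chernoff bound with $t=1/n$, the probability that $V\notin\mathcal T$ is at most $\sum_id_iN^{-3}\leq N^{-2}$. In every case $\|V_i\|^2\leq d_i$, so that $|H(V\psi)|\leq N$. This proves~(\ref{sample}).

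Now fix $V\in\mathcal T$, and let $\psi$ be random. Each component $(V\psi)_b\in\C^k$ has a unitarily invariant distribution, so $\mathbb{E}H(V\psi)=0$. By~(\ref{lip}), the function $\psi\mapsto H(V\psi)$ is $16$-Lipschitz. L\'evy's inequality gives
\[
\Pr\bigl(|H(V\psi)|>\epsilon/3\bigr)\leq2\exp(-\gamma N)
\]
for an absolute constant $\gamma>0$.

Let $\eta=\epsilon/48$. By comparison of volumes, the admissible matrices $V_i$ have an $(\eta/n)$-net in operator norm with at most $(5n/\eta)^{2m_id_i}$ elements. Replacing each $V_i$ by a nearest element of its net changes $V$ by at most $2\eta$, and hence changes $H(V\psi)$ by at most $16\eta=\epsilon/3$. Since $n\leq1+\log_2N$, the product of the nets has cardinality $\exp\bigl(O(n^2(\log N)^2\sum_id_i^2)\bigr)$. Take a union bound over this product and over $\Phi$. By~(\ref{sample}), with probability at least~(\ref{prob}), all the projected ensembles of $\psi$ satisfy~(\ref{near}). As they share a barycenter, Proposition~\ref{uniform} shows that $\psi$ is then Svetlichny local.

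Finally, the vectors that are not genuinely entangled form a null set. In case~1 the positive term in the exponent is $O(n^5)$, while $N=d^{\,n-1}$. In case~2 it is $O(d^2\log^2d)$ for fixed $n$, while $N\geq d^3$.
\end{proof}

Running the proof with $\epsilon/2$ in place of $\epsilon$, and using~(\ref{lip}) for the isometries that describe product measurements, shows that in both cases the Svetlichny local vectors contain a nonempty open set. So the Svetlichny nonlocal vectors are not even dense. From dimension four onward the situation is reversed.

\begin{prop}\label{four}
If $\dim\Hs_i\geq4$ for all $i$, then the Svetlichny nonlocal unit vectors contain an open dense set of full measure.
\end{prop}

\begin{proof}
For each pair $\{i,j\}$, fix nonzero vectors $b_l$ for the other parties. A $4\times4$ minor of the resulting element of $\Hs_i\otimes\Hs_j$ is a nonzero homogeneous polynomial in $\psi$. Outside the zero sets of these finitely many polynomials, every pair is wide, and Proposition~\ref{wide} applies.
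\end{proof}

The same criterion restores Gisin's theorem, with no exceptional states, once a second copy is available.

\begin{prop}\label{two}
Let $\psi\in\Hs_1\otimes\dots\otimes\Hs_n$ be genuinely entangled. Then $\psi\otimes\psi$, with party $i$ holding $\Hs_i\otimes\Hs_i$, is Svetlichny nonlocal.
\end{prop}

Compared with~\cite{cpv}, this reduces the number of copies from $n-1$ to two and allows signalling inside the groups. On the other hand, each party here may measure its two copies jointly, whereas in~\cite{cpv} the copies are measured separately. By Proposition~\ref{random}, the number two is optimal for every $n\geq4$.

\begin{proof}
Call $\{i,j\}$ \emph{linked} if some vectors $b_l$, for $l\neq i,j$, leave $i$ and $j$ with a vector of Schmidt rank at least two. The vectors $b_l\otimes b_l$ then show that $\{i,j\}$ is wide for $\psi\otimes\psi$. By Proposition~\ref{wide}, it suffices to show that the linked pairs form a connected graph (cf.~\cite{pr,gg}).

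Suppose that no linked pair joins $S$ to $S^c$. Let $f$ be the multilinear form of $\psi$, and write $f=z_i^{\mathsf T}T_{ij}z_j$ as before. For $i\in S$ and $j\notin S$, the matrix $T_{ij}$ always has rank at most one, so $fT_{ij}=(T_{ij}z_j)(z_i^{\mathsf T}T_{ij})$. This says that the mixed derivatives of $\log f$ in $z_i$ and $z_j$ vanish wherever $f\neq0$. Choose a point $y$ with $f(y)\neq0$. Then
\[
f(z_S,z_{S^c})\,f(y)=f(z_S,y_{S^c})\,f(y_S,z_{S^c})
\]
on a small polydisc about $y$, and hence identically. So $\psi$ is a product across this bipartition, contrary to hypothesis.
\end{proof}

Several questions lie beyond these results. The states of Proposition~\ref{random} are found by a probabilistic argument, and our constants give no useful estimate of how many qubits are needed. Our models allow signalling among parties $2,\dots,n$, so they do not bear on the version of the problem in which the groups are nonsignalling. Finally, the estimate~(\ref{prob}) is empty for $n=3$. Propositions~\ref{wide}, \ref{four} and~\ref{two} do apply to three parties, but we have not determined whether a single copy of every genuinely entangled tripartite pure state is Svetlichny nonlocal.

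\begin{thebibliography}{99}
\bibitem{gisin} N. Gisin, Phys. Lett. A \textbf{154}, 201 (1991).
\bibitem{pr} S. Popescu and D. Rohrlich, Phys. Lett. A \textbf{166}, 293 (1992).
\bibitem{gg} M. Gachechiladze and O. G\"uhne, Phys. Lett. A \textbf{381}, 1281 (2017).
\bibitem{svet} G. Svetlichny, Phys. Rev. D \textbf{35}, 3066 (1987).
\bibitem{collins} D. Collins, N. Gisin, S. Popescu, D. Roberts and V. Scarani, Phys. Rev. Lett. \textbf{88}, 170405 (2002).
\bibitem{ss} M. Seevinck and G. Svetlichny, Phys. Rev. Lett. \textbf{89}, 060401 (2002).
\bibitem{gallego} R. Gallego, L. E. W\"urflinger, A. Ac\'in and M. Navascu\'es, Phys. Rev. Lett. \textbf{109}, 070401 (2012).
\bibitem{bancal} J.-D. Bancal, J. Barrett, N. Gisin and S. Pironio, Phys. Rev. A \textbf{88}, 014102 (2013).
\bibitem{yuoh} S. Yu and C. H. Oh, ``Tripartite entangled pure states are tripartite nonlocal,'' arXiv:1306.5330.
\bibitem{chen} Q. Chen, S. Yu, C. Zhang, C. H. Lai and C. H. Oh, Phys. Rev. Lett. \textbf{112}, 140404 (2014).
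\bibitem{cpv} P. Contreras-Tejada, C. Palazuelos and J. I. de Vicente, Phys. Rev. Lett. \textbf{126}, 040501 (2021).
\bibitem{mieth} M. Miethlinger, R. Castellano, P. Sekatski and N. Brunner, ``Superactivation of genuine multipartite Bell nonlocality from two-party entanglement,'' arXiv:2603.17783.
\bibitem{ulu} B. Ulu, M. Weilenmann and N. Brunner, ``Multi-copy and catalytic superactivation of genuine multipartite nonlocality,'' arXiv:2609.07380.
\bibitem{seevinck} M. P. Seevinck, \emph{Parts and Wholes: An Inquiry into Quantum and Classical Correlations}, arXiv:0811.1027.
\bibitem{review} N. Brunner, D. Cavalcanti, S. Pironio, V. Scarani and S. Wehner, Rev. Mod. Phys. \textbf{86}, 419 (2014).
\bibitem{ghose} S. Ghose, N. Sinclair, S. Debnath, P. Rungta and R. Stock, Phys. Rev. Lett. \textbf{102}, 250404 (2009).
\bibitem{adta} R. Augusiak, M. Demianowicz, J. Tura and A. Ac\'in, Phys. Rev. Lett. \textbf{115}, 030404 (2015).
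\bibitem{bowles} J. Bowles, J. Francfort, M. Fillettaz, F. Hirsch and N. Brunner, Phys. Rev. Lett. \textbf{116}, 130401 (2016).
\bibitem{hc} H. Halvorson and R. Clifton, ``Generic Bell correlation between arbitrary local algebras in quantum field theory,'' J. Math. Phys. \textbf{41}, 1711 (2000).
\bibitem{gsv} C. de Gois, T. S. R. Santos and C. Vieira, ``Quantum communication and Bell nonlocality require infinite classical communication to simulate,'' arXiv:2609.04182.
\bibitem{barrett} J. Barrett, Phys. Rev. A \textbf{65}, 042302 (2002).
\bibitem{hirsch} F. Hirsch, M. T. Quintino, J. Bowles and N. Brunner, Phys. Rev. Lett. \textbf{111}, 160402 (2013).
\bibitem{rtq} M. J. Renner, A. Tavakoli and M. T. Quintino, Phys. Rev. Lett. \textbf{130}, 120801 (2023).
\bibitem{helgason} S. Helgason, \emph{Groups and Geometric Analysis} (Academic Press, 1984).
\bibitem{szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, 1975).
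\bibitem{goldstein} S. Goldstein, J. L. Lebowitz, C. Mastrodonato, R. Tumulka and N. Zangh\`i, Commun. Math. Phys. \textbf{342}, 965 (2016).
\bibitem{cotler} J. S. Cotler et al., PRX Quantum \textbf{4}, 010311 (2023).
\bibitem{gfe} D. Gross, S. T. Flammia and J. Eisert, Phys. Rev. Lett. \textbf{102}, 190501 (2009).
\bibitem{tropp} J. A. Tropp, Found. Comput. Math. \textbf{12}, 389 (2012).
\bibitem{ledoux} M. Ledoux, \emph{The Concentration of Measure Phenomenon} (American Mathematical Society, 2001).
\end{thebibliography}

\end{document}
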